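# The Memory Cost of Order in Enumeration Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many algorithms list solutions in sorted order with polynomial delay by keeping a priority queue that may grow exponentially. We show that this memory cannot be made polynomial, under hardness assumptions that do not mention space. If Rudich's super-bits exist, no algorithm with polynomial delay and polynomial space lists maximal independent sets in lexicographic order, independent sets by size, or subsets, paths and spanning trees by weight. If the subset sum generator is a super-bit, the bound for weights holds even for average delay. We also answer a question of Capelli and Strozecki: unless the polynomial hierarchy collapses, polynomial amortized delay cannot always be turned into polynomial delay while keeping both the order and polynomial space. All our bounds apply to unrestricted algorithms.

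## 1 Introduction

An enumeration algorithm receives a short description of a large set and writes out its elements one at a time. Following Johnson, Yannakakis and Papadimitriou [JYP88], it is considered efficient when its *delay*, the longest wait between two outputs, is polynomial in the input size. Often the user also prescribes an order, for instance cheapest solutions first.

In the known algorithms, order has a price. The maximal independent sets of a graph can be listed with polynomial delay in polynomial space [TIAS77]. They can also be listed in lexicographic order with polynomial delay [JYP88], but that algorithm stores pending solutions in a queue of exponential size. Such a queue also appears in Lawler's procedure for ranking solutions by weight [Law72, Epp15], and in the enumeration of models of Horn formulas by weight [COS11]. Schmidt [Sch17] asks whether the exponential space of the priority queue method can be avoided, in particular for listing the subsets of a weighted set.

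Capelli and Strozecki [CS21] removed another common use of exponential memory. They showed that a polynomial space algorithm with polynomial *amortized* delay can be *regularized* into one with polynomial delay and polynomial space. Their method permutes the output. They prove this necessary when the original algorithm is a blackbox, and ask whether access to its code would allow the order to be kept.

The obstacle is the same in both questions. A polynomial space algorithm can store its whole input, so nothing can be hidden from it. Moreover, by the time it reaches a hard solution, it has had exponential time to prepare.

**Contributions.** We prove three conditional lower bounds. Some assumption is needed: if P = NP, the next solution of each concrete problem below can be computed from the current one in polynomial time.

Our main result (Theorem 1 and Corollary 1) concerns maximal independent sets in lexicographic order, independent sets by size, and subsets by weight. If any of them has polynomial delay and polynomial space, then every NP problem with few witnesses on average is decided by small co-nondeterministic circuits on almost all inputs. This is an average-case form of NP ⊆ coNP/poly, and it contradicts Rudich's super-bit conjecture [Rud97]. Under that conjecture, the delay or the space must be $2^{m^{\Omega(1)}}$ on inputs of size $m$.

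Our second result (Theorem 2) shows that relaxing the delay does not help for weights. If the subset sum generator is a super-bit, the subsets of $p$ weighted items cannot be listed by weight in total time $2^p\,\mathrm{poly}(p)$ and polynomial space.

Our third result (Theorem 3) needs only a worst-case assumption: order preserving regularization is impossible unless the polynomial hierarchy collapses.

The first two proofs share one idea. We build a short input whose sorted list contains, in a short stretch, all witnesses of $K$ pairwise independent NP instances, with $K$ much larger than the memory of the algorithm. One configuration then suffices to recover all these witnesses quickly. We cannot check that a guessed configuration is the true one. Nevertheless, we show that its silence about an instance is evidence that the instance has no witness.

**Related work.** The closest result is the blackbox bound of [CS21], whose adversary also places hard solutions after many easy ones. The sorting tradeoff of Borodin and Cook [BC82] requires the input to be larger than the memory. We know of no earlier superpolynomial space bound, even conditional, for the problems above.

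Drucker [Dru13] derives the hardness of solving many instances at once from hardness against nondeterministic circuits. His instances are independent, so they do not fit in a short input. Bitansky, Kalai and Paneth [BKP18] take as an assumption that short advice yields few solutions. Our proofs borrow isolation from Valiant and Vazirani [VV86], the use of the density of yes-instances as advice from Feigenbaum and Fortnow [FF93], Nisan's minimax proof of the hard-core lemma [Imp95], and hashing from Impagliazzo and Levin [IL90]. Theorem 3 uses the known link between generators and incompressible strings [ABK+06], which Ball and Guan [BG26] recently applied to proofs of space.

**Organization of the paper.** Section 2 gives the definitions and assumptions. Section 3 proves the lemma behind the first two results. Sections 4 and 5 treat delay and average delay, and Section 6 treats regularization.

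## 2 Preliminaries

**Ordered enumeration problems.** Such a problem assigns to each input a finite set of solutions with a total preorder. A machine solves it if it outputs every solution once, in nondecreasing order. It may break ties as it likes. We study three problems.

- $\Pi_{\mathrm{lex}}$: given a graph with ordered vertices, list its maximal independent sets. Here $S$ precedes $S'$ when the first vertex of $S\triangle S'$ is in $S$.
- $\Pi_{\mathrm{size}}$: given a graph, list its independent sets by size. This is a special case of listing the models of a Horn formula by weight.
- $\Pi_{\mathrm{sum}}$: given $p$ nonnegative integer weights in binary, list the subsets of $\{1,\dots,p\}$ by total weight.

Replace each item of weight $w$ by two parallel edges of weights $0$ and $w$. Chaining these pairs turns subsets into source-to-sink paths, or into spanning trees. Keeping the pairs disjoint turns subsets into perfect matchings. So our bounds for $\Pi_{\mathrm{sum}}$ also hold for ranking these objects in multigraphs.

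**Computational model.** We use RAMs with an output instruction, as in [CS21]. Space is the number of bits needed to encode a configuration. We need only one property of the model. For a fixed machine, a circuit of size $(m+\sigma+B)^{O(1)}$ can take an input of length at most $m$ and a configuration of $\sigma$ bits, simulate $B$ steps, and return the outputs produced. The simulation stops if the configuration is malformed or the space exceeds $\sigma$.

Let $t_1<\dots<t_N$ be the times of the outputs. The *delay* is $\max_i(t_{i+1}-t_i)$, the *amortized delay* is $\max_i t_i/i$, and the *average delay* is $(t_N-t_1)/N$. Thus our lower bounds allow unlimited preprocessing time. Resource bounds $t$ are integer valued and nondecreasing, with $t(m)\ge m$.

**Verifiers and tests.** A *verifier* is a circuit $V(x,w)$. We write $W(x)$ for the number of witnesses $w$ with $V(x,w)=1$, and call $x$ a *yes-instance* if $W(x)>0$. A *test* is a nondeterministic circuit, identified with the Boolean function it computes. It *refutes $V$ with error $\delta$* if, for all but a fraction $\delta$ of the instances $x$, it accepts $x$ exactly when $W(x)=0$. The size of a circuit counts its inputs. Random choices are uniform unless stated otherwise.

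**Hardness assumptions.** The following is enough for superpolynomial bounds.

**Hypothesis 1.** *There are verifiers $V_n$ of size $\mathrm{poly}(n)$ with $\mathbb E_x[W(x)]\le \mathrm{poly}(n)$, and a constant $e$, such that no family of tests of size $\mathrm{poly}(n)$ refutes $V_n$ with error $n^{-e}$ for all large $n$.*

Lemma 4 shows that it follows from Rudich's conjecture that super-bits exist.

**Definition 1 (Super-bit [Rud97], see also [TZ23]).** Let $g_n:\{0,1\}^n\to\{0,1\}^{n+1}$ have circuits of polynomial size. The *advantage* of a test $T$ is $\Pr_y[T(y)=1]-\Pr_u[T(g_n(u))=1]$. The *hardness* of $g_n$ is the least $s$ such that some test of size at most $s$ has advantage at least $1/s$. The family is a *super-bit* if its hardness is at least $2^{n^\varepsilon}$ for some $\varepsilon>0$ and all large $n$.

Rudich's candidate is the subset sum generator of Impagliazzo and Naor [IN96]. We use it with one bit of stretch and index it by the number of items:

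$$g^{\mathrm{sum}}_n(a,S)=\Big(a,\ \sum_{i\in S}a_i\Big),\qquad a\in(\mathbb Z_{2^{n+1}})^n,\quad S\subseteq\{1,\dots,n\}.$$

## 3 From Configurations to Tests

In this section an instance is a pair $x=(a,y)$. The *key* $a$ is a bit string of fixed length, possibly empty. The element $y$ lies in a group $\Gamma$ of the form $\mathbb F_2^{\ell}$ or $\mathbb Z_{2^{\ell}}$. We fix a set $L$ of yes-instances and an integer $K=2^k$.

A *seed* is a tuple $z=(a,y,b_1,\dots,b_k)$ with $y,b_1,\dots,b_k\in\Gamma$. It describes the $K$ instances

$$x_j=\Big(a,\ y-\sum_{u=1}^k j_ub_u\Big),\qquad j\in\{0,1\}^k.$$

For fixed $a$, their second components are uniform and pairwise independent. Indeed, the difference of two of them contains some $b_u$ with coefficient $\pm1$ and does not involve $y$.

**Definition 2.** A *decoder with $\sigma$ bits of advice* is a circuit that, given a seed $z$ and a string $s\in\{0,1\}^\sigma$, either rejects or returns a set $J(z,s)\subseteq\{j : x_j\in L\}$.

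A *score* is a real function $\xi$ on instances such that $\xi\ge0$ on $L$, $\mathbb E[\xi^2]\le1$, and $\mathbb E_y[\xi(a,y)]=0$ for every $a$.

A seed is *$\beta$-good* if the decoder accepts at least one $s$, and every accepted $s$ satisfies $\sum_{j\in J(z,s)}\xi(x_j)\ge\beta K$.

In the applications, $s$ consists of configurations of an enumeration algorithm. By pairwise independence, every score satisfies

$$\mathbb E_z\Big[\Big(\sum_j\xi(x_j)\Big)^2\Big]\le K. \tag{1}$$

Guessing witnesses gives tests that favour yes-instances. The next lemma gives a correlation of the opposite sign.

**Lemma 1.** *Let $\beta>0$ and $\sigma\ge1$. Suppose that at least half of the seeds are $\beta$-good and that $K\ge(32\sigma/\beta)^2$. Then there is a test $T$, of size polynomial in that of the decoder, with*

$$\mathbb E_x[\xi(x)T(x)]\le-\frac{\beta}{32\sigma}.$$

*Proof.* Choose $\theta\in\{2,\dots,\sigma+1\}$ and then an affine map $h:\mathbb F_2^\sigma\to\mathbb F_2^\theta$ at random. For any nonempty $C\subseteq\{0,1\}^\sigma$, some value of $\theta$ gives $\lambda=|C|2^{-\theta}\in[1/4,1/2]$. For this value, pairwise independence shows that $h$ has exactly one zero in $C$ with probability at least $\lambda-\lambda^2>1/8$. Overall, this happens with probability at least $1/(8\sigma)$.

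Say that $s$ *survives* if the decoder accepts $(z,s)$ and $h(s)=0$. Define the following indicator variables of $(z,h)$:

- $T_*=1$ if some $s$ survives;
- $T_j=1$ if some $s$ with $j\notin J(z,s)$ survives.

We always have $T_j\le T_*$, with equality when $x_j\notin L$. Since $\xi\ge0$ on $L$, the variable

$$\Delta=\sum_j\xi(x_j)\,(T_*-T_j)$$

is nonnegative. With probability at least $1/(16\sigma)$, the seed is good and exactly one $s$ survives. In that case $\Delta=\sum_{j\in J(z,s)}\xi(x_j)\ge\beta K$. Hence $\mathbb E[\Delta]\ge\beta K/(16\sigma)$.

On the other hand, (1) and the Cauchy–Schwarz inequality give $\mathbb E[T_*\sum_j\xi(x_j)]\le\sqrt K$. Therefore

$$\sum_j\mathbb E[\xi(x_j)T_j]\le\sqrt K-\frac{\beta K}{16\sigma}\le-\frac{\beta K}{32\sigma}.$$

By averaging, we can fix $j$, $h$ and $b_1,\dots,b_k$ so that $\mathbb E_{a,y}[\xi(x_j)T_j]\le-\beta/(32\sigma)$. The map $(a,y)\mapsto x_j$ is now a translation. On input $x$, the test recovers the seed with $x_j=x$, guesses $s$, and checks that $s$ survives and that $j\notin J(z,s)$. It computes $T_j$, as required. ∎

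## 4 Lower Bounds for Delay

A *formula* is a CNF in which each clause has one to three distinct literals and each variable occurs. Tautological clauses are allowed.

**Definition 3.** An ordered enumeration problem *embeds SAT* if there are polynomial time maps $\varphi\mapsto I_\varphi$ and $\pi$ with the following property. For each formula $\varphi$, some set of solutions of $I_\varphi$, called the *block*, is consecutive in every admissible output order, and $\pi(\varphi,\cdot)$ maps it bijectively onto the models of $\varphi$.

**Theorem 1.** *Suppose that a problem which embeds SAT is solved with delay and space at most $t(m)$ on inputs of size $m$. Then there is a constant $c$ with the following property. For all $\omega\ge1$ and $0<\delta<1/2$, every verifier of size $\nu\geq 2$ with $\mathbb E_x[W(x)]\le\omega$ is refuted with error $2\delta$ by a test of size at most $(\omega\,t(\nu^c)/\delta)^c$.*

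We first draw the consequences, using Lemmas 2 and 4 below.

**Corollary 1.** *Under Hypothesis 1, none of $\Pi_{\mathrm{lex}}$, $\Pi_{\mathrm{size}}$ and $\Pi_{\mathrm{sum}}$ can be solved with polynomial delay and polynomial space. If a super-bit exists and one of them is solved with delay and space $t(m)$, then $t(m)\ge2^{m^{\Omega(1)}}$.*

*Proof.* The three problems embed SAT by Lemma 2. Theorem 1 with $\delta=n^{-e}/2$ gives the first claim. By Theorem 1 and Lemma 4, every generator has hardness at most $t(n^{c'})^{c'}$ for some constant $c'$ and all large $n$. Since $t$ is nondecreasing, the second claim follows. ∎

### 4.1 Embedding SAT

The constructions are classical. The first follows the hardness proof of [JYP88], and the others are parsimonious forms of textbook reductions.

**Lemma 2.** *$\Pi_{\mathrm{lex}}$, $\Pi_{\mathrm{size}}$ and $\Pi_{\mathrm{sum}}$ embed SAT.*

*Proof.* For $\Pi_{\mathrm{lex}}$, take a vertex for each clause, followed by vertices for both literals of each variable. Join each literal to its negation and to the clauses containing it. The maximal independent sets without a clause vertex come last, and they form the block. By maximality, such a set contains one literal of each variable and a neighbour of each clause, so it is a model. Conversely, every model is such a set.

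For $\Pi_{\mathrm{size}}$, take a vertex for each pair made of a clause and an assignment of its variables that satisfies it. Join two vertices when they disagree on a variable. If there are $q$ clauses, the independent sets of size $q$ correspond exactly to the models. They form the block.

For $\Pi_{\mathrm{sum}}$, use decimal numbers with one digit per variable and one per clause. Each literal is an item, with a $1$ at its variable and at each clause containing it. Each clause has two further items, with a $1$ and a $2$ respectively at its digit. All other digits are $0$, and no carries occur.

The block consists of the subsets whose sum has a $1$ at every variable and a $4$ at every clause. Such a subset selects an assignment. A clause with one, two or three true literals is completed to $4$ in exactly one way, and a clause with none cannot be completed. So the block is in bijection with the models. ∎

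### 4.2 Proof of Theorem 1

Let $V$ have instances of $n\le\nu$ bits. Let $L$ be its set of yes-instances, of density $\lambda$. If $\lambda<\delta$ or $1-\lambda<\delta$, a constant test suffices, so assume otherwise. We use Section 3 with an empty key and $\Gamma=\mathbb F_2^n$.

**Choice of parameters.** For any $k\le n$ and any seed $z$, the map $(j,w)\mapsto V(x_j,w)$ has a circuit of size $O(\nu^2)$. Introducing one variable per gate, we compute from $z$ a formula $\varphi_z$ whose models are in bijection with the pairs $(j,w)$ such that $V(x_j,w)=1$. The input $I_{\varphi_z}$ has size at most $\nu^{c_0}$, for a constant $c_0$. This bound does not depend on $k$, so we may choose $K$ after the memory bound is fixed.

Put $\sigma=t(\nu^{c_0})$ and $\gamma=1/(64\sigma)$. Let $K=2^k$ be the least power of two with $K\ge(64\sigma/\delta)^2$. If $k>n$, the truth table of $L$ gives an exact test of size $O(nK)$. So assume $k\le n$.

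**The decoder.** On $(z,s)$, it simulates the enumeration algorithm on $I_{\varphi_z}$ from configuration $s$ for $\lceil32K\omega\rceil\sigma$ steps. It applies $\pi$ to each output and reads off a pair $(j,w)$. It puts $j$ in $J$ if $V(x_j,w)=1$. It rejects if $|J|<(\lambda-\delta/8)K$, and returns $J$ otherwise. Its size is $(\omega\sigma/\delta)^{O(1)}$.

Call a pair of functions $\mu_0,\mu_1:\{0,1\}^n\to[0,1]$ *admissible* if both have mean $\delta$, $\mu_0$ vanishes on $L$, and $\mu_1$ vanishes outside $L$.

**Lemma 3.** *For every admissible pair there is a test $T$ of size $(\omega\sigma/\delta)^{O(1)}$ with $\mathbb E[(\mu_0-\mu_1)T]\ge\gamma\delta$.*

*Proof.* The function $\xi=\mu_1-\mu_0$ is a score. Consider three conditions on the seed:

1. $\varphi_z$ has at most $32K\omega$ models;
2. the number of indices $j$ with $x_j\in L$ is within $\delta K/8$ of $\lambda K$;
3. $\sum_j\mu_1(x_j)\ge3\delta K/4$.

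The first fails with probability at most $1/32$, by Markov's inequality. The sums in the other two have variance at most $K/4$. By Chebyshev's inequality, they fail with probability at most $16/(\delta^2K)$ and $4/(\delta^2K)$. So all three hold with probability greater than $7/8$.

Suppose that they hold. Let $s$ be the configuration just before the first output of the block, or any string if the block is empty. By condition 1 and the delay bound, the simulation covers the whole block. Hence $J=\{j:x_j\in L\}$, and $s$ is accepted by condition 2.

Now let $s$ be any accepted string. By condition 2, the set $J(z,s)$ omits at most $\delta K/4$ indices of yes-instances. Condition 3 then gives

$$\sum_{j\in J(z,s)}\xi(x_j)=\sum_{j\in J(z,s)}\mu_1(x_j)\ge\delta K/2.$$

So the seed is $(\delta/2)$-good, and Lemma 1 applies. ∎

**Combining the tests.** The admissible pairs form a compact convex set, and there are finitely many tests of the size given by Lemma 3. By the minimax theorem, there is a distribution on these tests whose acceptance probability $\tau(x)$ satisfies

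$$\mathbb E[(\mu_0-\mu_1)\tau]\ge\gamma\delta\qquad\text{for every admissible pair.}$$

Choose $\mu_0$ by giving weight $1$ to the instances outside $L$, in increasing order of $\tau$, until its mean reaches $\delta$. The last weight may be fractional. Choose $\mu_1$ in the same way inside $L$, in decreasing order of $\tau$. Let $\theta_0$ be the largest value of $\tau$ on the support of $\mu_0$, and $\theta_1$ the smallest on the support of $\mu_1$. Then

$$\delta\theta_0\ge\mathbb E[\mu_0\tau]\ge\mathbb E[\mu_1\tau]+\gamma\delta\ge\delta(\theta_1+\gamma).$$

Except on a set of density at most $2\delta$, we thus have $\tau\ge\theta_0$ outside $L$ and $\tau\le\theta_0-\gamma$ on $L$.

By Hoeffding's inequality and a union bound, there is a list of $O(n/\gamma^2)$ tests such that, for every $x$, the fraction accepting $x$ is within $\gamma/3$ of $\tau(x)$. Accept $x$ when this fraction is at least $\theta_0-\gamma/2$. This is again a test, since it suffices to guess accepting computations for enough members of the list. It has the required size and refutes $V$ with error $2\delta$. This proves Theorem 1. ∎

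### 4.3 Super-Bits Imply Hypothesis 1

The image of a generator may be sparse, and its points may have many preimages. Hashing removes both difficulties.

**Lemma 4.** *For every family $g_n$ as in Definition 1, there are verifiers $V_n$ of size $\mathrm{poly}(n)$ with $\mathbb E_x[W(x)]\le1$ such that the following holds for large $n$. If a test of size $s$ refutes $V_n$ with error $n^{-7}$, then $g_n$ has hardness at most $s+\mathrm{poly}(n)$.*

*Proof.* Let $N=n^2$ and $\eta=1/(N+1)$. Let $G:\{0,1\}^N\to\{0,1\}^{N+n}$ apply $g_n$ to $n$ disjoint blocks, and let $Q$ be its output distribution. Choose $r\in\{0,\dots,N\}$ such that the set

$$Y=\{y: 2^r\le|G^{-1}(y)|<2^{r+1}\}$$

satisfies $Q(Y)\ge\eta$. Choose an integer $d$ with $16/\eta\le2^d<32/\eta$, and put $\ell=N-r+d$.

An instance of $V_n$ is a tuple $(A,\alpha,B,\alpha')$ over $\mathbb F_2$. Here $A$ is an $\ell\times(N+n)$ matrix, $B$ is an $r\times N$ matrix, and $\alpha,\alpha'$ are vectors of lengths $\ell,r$. A witness is a string $u$ with $AG(u)=\alpha$ and $Bu=\alpha'$. The mean number of witnesses is $2^{N-\ell-r}=2^{-d}\le\eta/16$.

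Let $T$ refute $V_n$ with error $n^{-7}$. On input $y\in\{0,1\}^{N+n}$, choose $A,B,\alpha'$ at random and run $T(A,Ay,B,\alpha')$.

Suppose first that $y$ is uniform. The matrix $A$ has rank $\ell$ except with probability at most $2^{d-n}$, and when it does, $Ay$ is uniform. So for large $n$ the probability of rejection is at most

$$\eta/16+n^{-7}+2^{d-n}\le\eta/8.$$

Now suppose that $y$ is drawn from $Q$. For $y\in Y$, the number of preimages $u$ with $Bu=\alpha'$ is a sum of pairwise independent indicators with mean at least $1$. By the second moment inequality, it is positive with probability at least $1/2$. So with probability at least $\eta/2$, we have $y\in Y$ and $T$ receives a yes-instance.

It remains to bound the errors of $T$. Put $\rho(A,\alpha)=2^\ell\sum_{y\in Y,\,Ay=\alpha}Q(y)$. For a uniform pair $(A,\alpha)$,

$$\mathbb E[\rho^2]=2^\ell\sum_{y,y'\in Y}Q(y)Q(y')\Pr_A[Ay=Ay']\le2^\ell\cdot2^{r+1-N}+1\le65/\eta.$$

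The probability that $y\in Y$ and $T$ errs is the expectation of $\rho\cdot\mathbf 1[T\text{ errs}]$ over a uniform instance. By the Cauchy–Schwarz inequality, it is at most $\sqrt{65n^{-7}/\eta}$, which is below $\eta/8$ for large $n$. So the probability of rejection is at least $3\eta/8$.

Fixing $A,B,\alpha'$ by averaging gives a test with advantage at least $\eta/4$ against $G$. Replace the $n$ uniform blocks by outputs of $g_n$, one at a time. Some step lowers the acceptance probability by at least $\eta/(4n)$. Fixing the other blocks gives a test of size $s+\mathrm{poly}(n)$ with this advantage against $g_n$. ∎

## 5 Lower Bound for Average Delay

A bound on average delay says nothing about one particular block. For $\Pi_{\mathrm{sum}}$ we can use a random part of the output instead.

**Theorem 2.** *Suppose that $\Pi_{\mathrm{sum}}$, on $p$ weights of at most $p$ bits, is solved with average delay and space at most $t(p)$. Then $g_n^{\mathrm{sum}}$ has hardness at most $t(2n)^{O(1)}$. In particular, if $g^{\mathrm{sum}}$ is a super-bit, then $t(p)\ge2^{p^{\Omega(1)}}$.*

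*Proof.* We use Section 3 with $\Gamma=\mathbb Z_{2^{n+1}}$ and keys $a\in\Gamma^n$. Let $W(a,y)$ count the sets $S$ with $\sum_{i\in S}a_i=y$ in $\Gamma$, and let $L=\{x:W(x)>0\}$.

For every $a$ we have $\mathbb E_y[W(a,y)]=1/2$. For random $(a,y)$, the events $\sum_{i\in S}a_i=y$ are pairwise independent, so $W$ has variance at most $1/2$. Hence $\xi=W-1/2$ is a score. Moreover, $\xi\ge W/2$ on $L$.

Write $t=t(2n)$ and $\sigma=2nt$. Let $K=2^k$ be the least power of two with $K\ge(256\sigma)^2$. If $k>n$, trying every $S$ gives a test of size $K\,\mathrm{poly}(n)$ that accepts exactly the complement of $L$. Its advantage is at least $1/2$. So assume $k\le n$.

**The decoder.** Given a seed, consider the input with the $p=n+k$ weights $a_1,\dots,a_n,b_1,\dots,b_k$, read as integers below $2^{n+1}$. Its solutions are pairs $(S,j)$. Call a pair *relevant* if its weight is congruent to $y$ modulo $2^{n+1}$, that is, if $S$ is a witness of $x_j$. Relevant pairs have at most $p\le2n$ different weights.

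The decoder reads $s$ as $2n$ configurations and simulates $16Kt+1$ steps from each. It collects the distinct relevant pairs that are output. It rejects if there are fewer than $K/4$, and otherwise returns the set $J$ of their second components. Every accepted $s$ satisfies

$$\sum_{j\in J}\xi(x_j)\ge\frac12\sum_{j\in J}W(x_j)\ge K/8.$$

**Most seeds are good.** The solutions of a given weight are output consecutively. Define the *duration* of that weight as the time from the first of them to the last. The durations sum to at most $2^pt$, and the run does not depend on $y$. Each weight is relevant with probability $2^{-n-1}$, so the relevant weights have expected total duration at most $Kt/2$. This total exceeds $16Kt$ with probability at most $1/32$.

The number of relevant pairs is $K/2+\sum_j\xi(x_j)$. By (1), it is below $K/4$ with probability at most $16/K$.

If neither event occurs, let $s$ list the configurations just before the first output of each relevant weight, padded arbitrarily. The decoder then finds every relevant pair and accepts. So more than $7/8$ of the seeds are $(1/8)$-good.

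**The test.** Lemma 1 gives a test $T$ of size $t^{O(1)}$ with $\mathbb E[\xi T]\le-1/(256\sigma)$. The output of $g_n^{\mathrm{sum}}$ has density $2W$ with respect to the uniform distribution. The advantage of $T$ is therefore

$$\mathbb E[T]-\mathbb E[2WT]=-2\,\mathbb E[\xi T]\ge\frac1{128\sigma}.\qquad∎$$

## 6 Order Preserving Regularization

Recall that EnumP consists of the enumeration problems whose solutions have polynomial length and can be checked in polynomial time. Say that *order preserving regularization is possible* if the following holds. Whenever a machine solves a problem of EnumP in polynomial space with polynomial amortized delay, some machine produces the same output sequences in polynomial space with polynomial delay. No other relation between the two machines is required.

Corollary 1 already gives a natural counterexample.

**Corollary 2.** *$\Pi_{\mathrm{size}}$ can be solved in polynomial space with polynomial amortized delay. Hence, under Hypothesis 1, order preserving regularization fails for it.*

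*Proof.* Let the graph have $n$ vertices and $N_k$ independent sets of size at most $k$. In round $k=0,1,\dots,n$, traverse these $N_k$ sets depth first, adding vertices in increasing order, and output those of size $k$. Rounds $0$ to $k$ take time $\mathrm{poly}(n)N_k$. For $k\ge1$ we have $N_k\le(n+1)N_{k-1}$, and $N_{k-1}$ sets are output before round $k$. So the amortized delay is polynomial. ∎

With an artificial problem, a worst-case assumption suffices.

**Theorem 3.** *If order preserving regularization is possible, then $\mathrm{PSPACE}\subseteq\mathrm P^{\mathrm{NP}}/\mathrm{poly}$ and $\mathrm{PSPACE}=\Sigma_3^p$. In particular, the polynomial hierarchy collapses.*

We use the generator of Babai, Fortnow, Nisan and Wigderson in its relativized form.

**Lemma 5 ([BFNW93, KvM02]; see [ABK+06]).** *For every $f\in\mathrm{PSPACE}$ and $\varepsilon>0$ there are maps $G_K:\{0,1\}^{\lceil K^\varepsilon\rceil}\to\{0,1\}^K$, uniformly computable in space $O(K^\varepsilon)$, with the following property. If a language $T$ satisfies $|\Pr_v[v\in T]-\Pr_x[G_K(x)\in T]|\ge1/2$ for all large $K$, where $v\in\{0,1\}^K$, then $f$ has polynomial size circuits with oracle gates for $T$.*

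*Proof of Theorem 3.* Fix a universal Turing machine with constant factor space overhead. An input is a pair $(P,1^\ell)$, where $P$ is a program of length at most $\ell$. For $0\le j<2^\ell$, let $u_j=1$ if $P$ accepts $j$ within space $\ell$, and $u_j=0$ otherwise. These bits can be computed in order, in polynomial space and in total time $2^{c\ell}$ for a constant $c$.

The solutions are the pairs $(0,i)$ with $i<2^{c\ell}$, and the triples $(1,j,b)$ with $j<2^\ell$ and $b\in\{0,1\}$. This problem is in EnumP. Our machine first outputs all the pairs. Then, for each $j$ in turn, it outputs $(1,j,u_j)$ followed by $(1,j,1-u_j)$. It uses polynomial space. Its amortized delay is polynomial, because the pairs pay for the whole second phase.

By assumption, some machine $M$ produces the same sequence with delay and space at most $\ell^d$, for an integer $d\ge1$ and all large $\ell$. Apply Lemma 5 to QBF with $\varepsilon=1/(4d)$, and put $\ell=\lceil K^{2\varepsilon}\rceil$.

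Define a language $T$ as follows. A string $v\in\{0,1\}^K$ is in $T$ if there are an input $(P,1^\ell)$ and a configuration from which $M$, within $2K\ell^d$ steps and space $\ell^d$, produces as its first $2K$ outputs

$$(1,0,v_0),\ (1,0,1-v_0),\ \dots,\ (1,K-1,v_{K-1}),\ (1,K-1,1-v_{K-1}).$$

Then $T\in\mathrm{NP}$. An input and a configuration determine at most one $v$, so $T$ has only $2^{O(\sqrt K)}$ strings of length $K$.

On the other hand, for each $x$ there is a program, with $K$ and $x$ built in, that computes the $j$-th bit of $G_K(x)$. Its length and space are $O(K^\varepsilon)$, hence at most $\ell$ for large $K$. The configuration of $M$ just before the first triple shows that $G_K(x)\in T$. Lemma 5 now gives $\mathrm{QBF}\in\mathrm P^{\mathrm{NP}}/\mathrm{poly}$.

The usual Karp–Lipton argument finishes the proof. Guess circuits with NP gates for QBF up to the required length. Check universally that they are correct on formulas without variables, and consistent with the expansion of the first quantifier on all other formulas. Then evaluate them on the input. This places QBF in $(\Sigma_2^p)^{\mathrm{NP}}=\Sigma_3^p$. ∎

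## 7 Conclusion

Without a prescribed order, polynomial delay and polynomial amortized delay are equivalent in polynomial space [CS21]. We have shown that this equivalence fails once the order is fixed, unless the polynomial hierarchy collapses. Under Rudich's conjecture, the large queues of classical sorted enumeration algorithms cannot be replaced by any method using polynomial memory.

Our bounds for natural problems rest on average-case hardness, because the proof needs many hard instances with one short common description.

**Open problem 1.** Does the first part of Corollary 1 follow from $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$ alone?

For average delay, Theorem 2 and Corollary 2 give opposite answers for weights and sizes. Neither covers the lexicographic order.

**Open problem 2.** Can $\Pi_{\mathrm{lex}}$ be solved in polynomial space with polynomial average delay?
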